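\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\step}[2]{\textsc{\underline{Step #1}: #2.}}

\title[Continuity equations beyond $BV$ at the boundary]{Continuity equations on bounded domains\\ beyond $BV$ regularity at the inflow boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
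We study bounded solutions of the continuity equation on a Lipschitz domain, for a bounded vector field $u$ which is $BV$ in the interior. Crippa, De Rosa, Inversi and Nesi proved uniqueness when $u$ is $BV$ around the inflow boundary and has no recoil elsewhere. We show that the $BV$ assumption is not necessary. It suffices that a scale-invariant $L\log L$ integral of $\nabla u$, taken at distance larger than $r$ from the boundary, is $o(|\log r|)$. This condition also rules out recoil, and $o$ cannot be replaced by $O$. The proof rests on a necessary and sufficient condition for uniqueness, valid with no assumption at the boundary. Finally, the analogous statement for the $L^1$ norm of $\nabla u$ is false: uniqueness can fail when this norm grows like $|\log r|^{4/5}\log|\log r|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $T>0$, and let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. We write $Q:=\Omega\times(0,T)$, $\Lambda:=\partial\Omega\times(0,T)$ and $\delta(x):=\operatorname{dist}(x,\partial\Omega)$. We are interested in the problem
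\begin{equation}\label{CE}
\left\{\begin{array}{rcll}
\partial_t\rho+\dv(\rho u)&=&c\rho+f&\text{in }Q\\
\rho&=&g&\text{on }\Gamma^-\\
\rho(\cdot,0)&=&\rho_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
with $f\in L^1(Q)$ and bounded $g,\rho_0$, under the standing assumption
\begin{equation}\label{H}
u\in L^\infty(Q)\cap L^1_{\rm loc}([0,T);BV_{\rm loc}(\Omega)),\qquad \dv u,\ c\in L^1((0,T);L^\infty(\Omega)).
\end{equation}
The boundary condition is understood through distributional normal traces, as in \cite{ACM05,CDS14}.

\begin{definition}[Weak solutions]\label{D:sol}
A function $\rho\in L^\infty(Q)$ solves the equation in \eqref{CE} with initial datum $\rho_0$ and outward normal trace $\tr_n(\rho u)\in L^\infty(\Lambda)$ if
\begin{equation}\label{weak}
\int_Q\rho(\partial_t\varphi+u\cdot\nabla\varphi)+(c\rho+f)\varphi\,dx\,dt=\int_\Lambda\tr_n(\rho u)\varphi\,d\H^d-\int_\Omega\rho_0\varphi(\cdot,0)\,dx
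\end{equation}
for all $\varphi\in C^1_c(\overline\Omega\times[0,T))$. The choice $\rho=\rho_0=1$, $c=\dv u$, $f=0$ defines $\tr_n(u)$, and we set $\Gamma^-:=\{\tr_n(u)<0\}$. We say that $\rho$ solves \eqref{CE} if, in addition, $\tr_n(\rho u)=g\tr_n(u)$ a.e. on $\Gamma^-$.
\end{definition}

We say that \emph{uniqueness holds} if $\rho=0$ is the only solution for $f=g=\rho_0=0$. By linearity, \eqref{CE} then has at most one solution for any data.

\subsection{Uniqueness without $BV$ regularity at the boundary}
In the whole space, uniqueness is due to DiPerna--Lions \cite{DL89} for Sobolev fields and to Ambrosio \cite{A04} for $BV$ fields. On a domain, Crippa, Donadello and Spinolo \cite{CDS14} proved it for fields which are $BV$ up to the boundary. They also showed that \eqref{H} alone is not enough, whatever the sign of $\tr_n(u)$.

The closest result to ours is that of Crippa, De Rosa, Inversi and Nesi \cite[Theorem 1.6]{CDIN}. Let $\Sigma\subset\Lambda$ be the support of $\H^d\llcorner\{\tr_n(u)\ge0\}$, with time slices $\Sigma_t$. They prescribe $g$ on $\Lambda\setminus\Sigma$ and obtain uniqueness under two assumptions:
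\begin{itemize}
\item[(i)] $u$ is $BV$ in space, and $\nabla u_t\otimes dt$ is a Radon measure, in an open neighbourhood of $\Lambda\setminus\Sigma$;
\item[(ii)] for a.e. $t$, $\ \frac1r\int_{\Omega\cap\{\operatorname{dist}(\cdot,\Sigma_t)<r\}}(u_t\cdot\nabla\delta)_+\,dx\to0$ as $r\to0$.
\end{itemize}
An example of Depauw type \cite{De03} shows that (i) cannot be replaced by the existence of a normal Lebesgue trace, and this led them to suggest that $BV$ regularity is needed at the inflow. The recent work \cite{Co26} on tangent fields also assumes $BV$ regularity in a collar. We show that much less is required. Below, $|\nabla u|$ is the measure $|\nabla u_t|\otimes dt$ on $Q$, and $C_r(x,t):=B_r(x)\times(t-r,t+r)$.

\begin{definition}[Subcritical points]\label{D:sub}
We say that $u$ is subcritical at $z\in\Lambda$ if there are an open set $V\ni z$, a finite measure $\mu$ on $V\cap Q$ and a Borel function $F\ge0$ such that $|\nabla u|\le\mu+F\,dx\,dt$ in $V\cap Q$ and
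\begin{equation}\label{sub}
\liminf_{r\to0}\frac1{|\log r|}\int_{V\cap Q\cap\{\delta>r\}}F\log(e+\delta F)\,dx\,dt=0.
\end{equation}
\end{definition}

\begin{theorem}\label{T:main}
Assume \eqref{H}. Suppose that at $\H^d$-a.e. $z\in\Lambda$ at least one of the following holds:
\begin{itemize}
\item[(a)] $u$ is subcritical at $z$;
\item[(b)] $\displaystyle\liminf_{r\to0}\frac1{r^{d+1}}\int_{C_r(z)\cap Q}(u\cdot\nabla\delta)_+\,dx\,dt=0$.
\end{itemize}
Then \eqref{CE} has at most one solution in $L^\infty(Q)$.
\end{theorem}

Assumption (i) gives (a) with $F=0$, and (ii) gives (b). Hence Theorem \ref{T:main} contains \cite[Theorem 1.6]{CDIN}; the details are in Section \ref{S:compare}. The set $\Gamma^-$ may now be an arbitrary measurable set, and (a) can be used on every part of the boundary. For instance, we have the following counterpart of Nagumo's criterion for ordinary differential equations \cite{N26}.

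\begin{corollary}\label{C:p}
Assume \eqref{H}, and let $\nabla u$ be a function with
\[
\int_{Q\cap\{\delta>r\}}\delta^{p-1}|\nabla u|^p\,dx\,dt=o(|\log r|)\qquad\text{for some }p>1.
\]
Then uniqueness holds. In particular, it holds if $\delta|\nabla u|$ is bounded and tends to $0$ uniformly as $\delta\to0$.
\end{corollary}

Such fields need not have a trace at the inflow, as $u=e_d+\sin(\log\log(e/x_d))\,e_1$ on $(0,1)^d$ shows.

\subsection{A necessary and sufficient condition}
Under \eqref{H}, the set $Q$ is filled by maximal trajectories of $u$, which carry a natural measure $\eta$ (see Section \ref{S:traj}). Let $e^-(\gamma)\in\partial Q$ be the starting point of the trajectory $\gamma$. Let $m^-$ and $m^+$ be the fluxes of the trajectories which enter and exit through $\Lambda$. We will see that $\tr_n(u)=m^+-m^-$, so the normal trace records only their difference.

\begin{theorem}\label{T:iff}
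Assume \eqref{H}. Uniqueness holds if and only if both of the following are true:
\begin{itemize}
\item[(U1)] (no hidden inflow) $m^-=0$ a.e. on $\Lambda\setminus\Gamma^-$;
\item[(U2)] (no splitting) $e^-$ is injective on a set of full $\eta$-measure.
\end{itemize}
In particular, uniqueness does not depend on $c$.
\end{theorem}

Maximal flows were developed in \cite{ACF15}, and the description of normal traces by entering and exiting curves is in the spirit of \cite{BB20}. For fields which are singular at given times, the splitting of trajectories has been studied by Pitcho; see \cite{P26} and the references therein. To verify (U2) we use the logarithmic functional of Crippa and De Lellis \cite{CDL08}, together with a truncated kernel as in Jabin \cite{J10}.

\subsection{Optimality}
It is natural to ask whether \eqref{sub} can be weakened to $O(|\log r|)$, or to the simpler condition $|\nabla u|(\{\delta>r\})=o(|\log r|)$. Both answers are negative.

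\begin{theorem}\label{T:ex}
Let $\Omega=(0,1)^3$, $T=1$ and $c=0$. For each of the two properties below there is an autonomous divergence-free field $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ which has that property and for which uniqueness fails:
\begin{itemize}
\item[(1)] $|\nabla u|\le C/x_3$, so that the integral in \eqref{sub} is $O(|\log r|)$;
\item[(2)] $\int_{\{\delta>r\}}|\nabla u|\,dx\le C|\log r|^{4/5}\log|\log r|$ for small $r$.
\end{itemize}
\end{theorem}

Part (1) only combines the lifting of \cite{CDS14} with the mixing flows of \cite{ACM19}. Part (2) requires flows which mix faster than Bressan's conjecture \cite{B03} allows. That conjecture was recently disproved by Bou-Rabee and Cooperman \cite{BC26}, by means of discontinuous shears and rotations, and these are also the ingredients used here. We need prescribed initial and final patterns and some control in time, so we give a self-contained construction. We claim no priority for the mixing rate itself.

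We do not determine the exact threshold for the unweighted quantity $|\nabla u|(\{\delta>r\})$: boundedness is sufficient, and the growth in (2) is not. This gap is related to the unknown optimal mixing rate of $BV$ fields; see \cite{HS25} for a lower bound on the mixing scale.

\subsection{Plan of the paper}
Section \ref{S:tools} recalls the known results that we use. In Section \ref{S:traj} we represent solutions and traces by trajectories and prove Theorem \ref{T:iff}. Section \ref{S:main} contains the proofs of Theorem \ref{T:main} and Corollary \ref{C:p}. The counterexamples are built in Section \ref{S:ex}.

\section{Technical tools}\label{S:tools}

\subsection{Notation}
We write $u_t:=u(\cdot,t)$, and $\mathcal M$ is the Hardy--Littlewood maximal operator in space. We fix Borel representatives such that $|u|\le\|u\|_\infty$, $|c_t|\le\|c_t\|_\infty$ and $|\dv u_t|\le\|\dv u_t\|_\infty$ everywhere. Since $\partial\Omega$ is Lipschitz, for $x\in\partial\Omega$ and small $s\le r$ we have
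\begin{equation}\label{lip}
C^{-1}r^{d-1}\le\H^{d-1}(\partial\Omega\cap B_r(x))\le Cr^{d-1},\qquad|B_r(x)\cap\{\delta<s\}|\le Csr^{d-1}.
\end{equation}

\subsection{Flows of $BV$ vector fields}

\begin{theorem}[\cite{A04}, see also \cite{AC14}]\label{T:A}
Let $v\in L^1((0,T');BV(\R^d))$ be bounded and compactly supported, with $\dv v\in L^1((0,T');L^\infty(\R^d))$. For every $s\in[0,T']$ there is a Borel family $X(\cdot,s,x)$ of integral curves of $v$, with $X(s,s,x)=x$ for a.e. $x$, such that the following hold.
\begin{itemize}
\item[(1)] For all $s,t$ we have $X(\cdot,t,X(t,s,x))=X(\cdot,s,x)$ for a.e. $x$. The map $X(t,s,\cdot)$ pushes $\exp\big(\int_s^t\dv v(X(\tau,s,x),\tau)\,d\tau\big)dx$ forward to the Lebesgue measure.
\item[(2)] A Borel family of integral curves, issuing at time $s$ from the points of a Borel set and having bounded compression on a time interval around $s$, agrees there with $X$ for a.e. starting point. The interval may be one-sided.
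\item[(3)] Every bounded solution of $\partial_t\rho+\dv(\rho v)=k$, with $k\in L^1((0,T');L^\infty)$, is given by Duhamel's formula along $X$.
\item[(4)] The flows of the mollifications of $v$ converge to $X$ locally in measure.
\end{itemize}
The same holds for bounded divergence-free $BV$ fields on a torus or a cylinder.
\end{theorem}

\subsection{Potential estimates}
Let $R\subset\R^d$ be open and convex, with $(\operatorname{diam}R)^d\le C|R|$. If $v\in BV(R)$ has mean $v_R$ and $\xi\in R$ is a Lebesgue point of $v$, then
\begin{equation}\label{pot}
|v(\xi)-v_R|\le C\int_R|\xi-w|^{1-d}\,d|\nabla v|(w).
\end{equation}
This follows from \cite[Lemma 7.16]{GT} by mollification. For $F\ge0$ and $\ell,\lambda>0$ we also have
\begin{equation}\label{max}
\int_{B_\ell(\xi)}\frac{F(w)\,dw}{|\xi-w|^{d-1}}\le C\ell\,\mathcal MF(\xi),\qquad\int_A\mathcal MF\le\lambda|A|+C\int_{\R^d}F\log\Big(e+\frac F\lambda\Big).
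\end{equation}
The first bound follows by summing over dyadic annuli. The second follows by integrating the inequality $|\{\mathcal MF>s\}|\le Cs^{-1}\int_{\{F>s/2\}}F$ over $s>\lambda$.

\section{Trajectories and normal traces}\label{S:traj}

\subsection{Maximal trajectories}
A \emph{trajectory} is an integral curve $\gamma:I_\gamma\to\Omega$ of $u$, where $I_\gamma$ is a relatively open interval of $[0,T)$ with endpoints $\tau^-<\tau^+$, which is maximal in the following sense. The curve is Lipschitz, so the points $e^\pm(\gamma):=(\gamma(\tau^\pm),\tau^\pm)$ are defined. We require that $e^\pm(\gamma)\in\partial Q$, and that $0\in I_\gamma$ if $e^-(\gamma)\in\Omega\times\{0\}$. Extending curves by constants, we regard trajectories as points of $C([0,T];\overline\Omega)\times[0,T]^2$. We set
\[
J_\gamma(t):=\exp\int_{\tau^-}^t\dv u(\gamma(s),s)\,ds,\qquad E_\gamma(t):=\exp\int_{\tau^-}^tc(\gamma(s),s)\,ds.
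\]
By \eqref{H}, both functions are bounded from above and below by positive constants.

\begin{proposition}\label{P:eta}
There is a $\sigma$-finite measure $\eta$ on trajectories with the following properties.
\begin{itemize}
\item[(P1)] For every $t\in[0,T)$, the map $\gamma\mapsto\gamma(t)$ is essentially injective on $\{t\in I_\gamma\}$. It pushes the restriction of $J_\gamma(t)\eta$ to this set forward to the Lebesgue measure on $\Omega$.
\item[(P2)] If $\rho\in L^\infty(Q)$ solves $\partial_t\rho+\dv(\rho u)=c\rho$ in $\mathcal D'(Q)$, there is $h\in L^\infty(\eta)$ such that
\begin{equation}\label{rep}
\rho(\gamma(t),t)J_\gamma(t)=h(\gamma)E_\gamma(t)\qquad\text{for $\eta$-a.e. $\gamma$ and a.e. }t\in I_\gamma.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\zeta_k\in C^\infty_c(\Omega)$ be equal to $1$ on $U_k:=\Omega\cap\{\delta>1/k\}$. Since $u$ is bounded, $\zeta_ku$ satisfies the assumptions of Theorem \ref{T:A} on $(0,T-1/k)$. Let $X_k$ be its flow. We apply Theorem \ref{T:A}(2), with rational end times, to the curves of $X_k$ which stay in $U_k$. It shows that for $l>k$ and a.e. $x$, the curves $X_k(\cdot,s,x)$ and $X_l(\cdot,s,x)$ agree until they leave $U_k$, forward and backward in time. Letting $k\to\infty$ we obtain, for every $s$ and a.e. $x\in\Omega$, a trajectory $\gamma_{s,x}$ through $(x,s)$.

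Let $\eta_s$ be the image of $J_{\gamma_{s,x}}(s)^{-1}dx$ under $x\mapsto\gamma_{s,x}$. Every compact piece of a trajectory lies in some $U_k$. Hence Theorem \ref{T:A}(1) gives $\eta_s=\eta_t$ on $\{s,t\in I_\gamma\}$, for all $s,t$. The measures $\eta_s$ with $s$ rational thus glue to a measure $\eta$, whose restriction to $\{t\in I_\gamma\}$ is $\eta_t$ for every $t$. This proves (P1).

For (P2), fix $k$ and take $l$ with $\operatorname{spt}\zeta_k\subset U_l$. The function $\zeta_k\rho$ solves the continuity equation with field $\zeta_lu$ and source $\zeta_kc\rho+\rho u\cdot\nabla\zeta_k\in L^1_tL^\infty_x$. By Theorem \ref{T:A}(3), along a.e. trajectory $\rho J$ has derivative $c\rho J$ while the curve is in $U_k$ and $t<T-1/k$. Since $k$ is arbitrary, \eqref{rep} follows.
\end{proof}

Let $\mathcal T_\ell:=\{\tau^+-\tau^->\ell\}$ and $K_0:=1+2\|u\|_\infty$. If $z=(x,t)$ and $r<\ell/2$, then
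\begin{equation}\label{alive}
\gamma\in\mathcal T_\ell,\quad e^-(\gamma)\in C_r(z)\qquad\Longrightarrow\qquad t+r\in I_\gamma,\quad\gamma([\tau^-,t+r])\subset B_{K_0r}(x).
\end{equation}
By (P1), these curves have measure at most $Cr^d$, with $C$ independent of $\ell$. A covering argument gives $e^-_\#(\eta\llcorner\mathcal T_\ell)\le C\H^d$ on $\partial\Omega\times[0,T]$, and we may let $\ell\to0$. The same argument at time $t-r$ applies to $e^+$. Therefore $\eta$ is finite, almost no trajectory starts in $\partial\Omega\times\{0\}$, and there are $m^\pm\in L^\infty(\Lambda)$ such that
\[
e^-_\#\eta=m^-\H^d,\qquad e^+_\#\big(J_\gamma(\tau^+)\eta\big)=m^+\H^d\qquad\text{on }\Lambda.
\]

By (P1), every $h\in L^\infty(\eta)$ defines through \eqref{rep} a function $\rho\in L^\infty(Q)$, which vanishes only if $h$ does. Set $W(\gamma):=E_\gamma(\tau^+)$. Integrating $\frac d{dt}\big[\varphi(\gamma(t),t)E_\gamma(t)\big]$ along trajectories, we find
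\[
\int_Q\rho\,(\partial_t\varphi+u\cdot\nabla\varphi+c\varphi)\,dx\,dt=\int h\,\big(W\varphi(e^+)-\varphi(e^-)\big)\,d\eta.
\]
We compare this with \eqref{weak}. The choice $c=\dv u$, $h=1$ gives
\begin{equation}\label{trace}
\tr_n(u)=m^+-m^-,\qquad\Gamma^-=\{m^->m^+\}.
\end{equation}
Moreover, by (P2) and by (P1) at $t=0$, the solutions of \eqref{CE} with $f=g=\rho_0=0$ correspond exactly to the functions $h\in L^\infty(\eta)$ such that
\begin{equation}\label{hom}
h=0\ \text{ on }\{\tau^-=0\},\qquad e^-_\#(h\eta)=e^+_\#(hW\eta)\ \text{ on }\Gamma^-.
\end{equation}

\subsection{The characterization of uniqueness}

\begin{proof}[Proof of Theorem \ref{T:iff}]
\step{1}{Sufficiency} Let $h$ satisfy \eqref{hom}. By (U1), the measure $|h|\eta$ is concentrated on $\{e^-\in\Gamma^-\}$. By (U2),
\[
e^-_\#(|h|\eta)=|e^-_\#(h\eta)|\le e^+_\#(|h|W\eta).
\]
We integrate the function $\omega(t):=\exp(-t-\int_0^t\|c_s\|_\infty\,ds)$ against these measures. Since $\omega(\tau^+)W\le\omega(\tau^-)\exp(\tau^--\tau^+)$, we obtain
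\[
\int|h|\,\omega(\tau^-)\big(1-\exp(\tau^--\tau^+)\big)\,d\eta\le0.
\]
Hence $h=0$.

\step{2}{Necessity} Suppose that (U1) or (U2) fails. Then there is $h_1\ne0$ with
\begin{equation}\label{seed}
|h_1|\le1,\qquad h_1=0\ \text{ on }\{\tau^-=0\},\qquad e^-_\#(h_1\eta)=0\ \text{ on }\Gamma^-.
\end{equation}
Indeed, if (U1) fails we take the indicator of $\{e^-\in\Lambda\setminus\Gamma^-\}$. If (U2) fails, the disintegration of $\eta$ with respect to $e^-$ does not consist of Dirac masses. Some Borel set $A$ then has $h_1:=\one_A-\mathbb E_\eta[\one_A\,|\,e^-]\neq0$, and this function vanishes on $\{\tau^-=0\}$ by (P1).

The mass which exits through $\Gamma^-$ must now be re-injected. For $h\in L^1(\eta)$, let $g_h$ be the density of $e^+_\#(hW\eta)$ with respect to $m^-\H^d$ on $\Gamma^-$, and let $g_h:=0$ elsewhere on $\partial Q$. The operator $Ph:=g_h\circ e^-$ is positive and bounded on $L^1(\eta)$, and
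\begin{equation}\label{P}
e^-_\#(Ph\,\eta)=e^+_\#(hW\eta)\quad\text{on }\Gamma^-.
\end{equation}
Let $\kappa(t):=\exp\int_0^t\|c_s-\dv u_s\|_\infty\,ds$ and $\bar h:=\kappa(\tau^-)\ge1$. Since $\bar hW\le\kappa(\tau^+)J_\gamma(\tau^+)$, we have
\[
P\bar h\le q(e^-)\,\bar h,\qquad\text{where }q:=\one_{\Gamma^-}\frac{m^+}{m^-}<1.
\]
The function $h_0:=(1-q(e^-))h_1$ is non-zero, satisfies \eqref{seed}, and obeys $|h_0|\le\bar h-P\bar h$. By telescoping, $\sum_{k\ge0}P^k|h_0|\le\bar h$. Thus $h:=\sum_{k\ge0}P^kh_0$ is bounded and $h-Ph=h_0$. In particular $h\ne0$, and \eqref{seed} and \eqref{P} give \eqref{hom}.
\end{proof}

\section{Uniqueness for subcritical vector fields}\label{S:main}

\subsection{Absence of hidden inflow}

\begin{lemma}\label{L:b}
We have $m^-(z)=0$ at a.e. $z\in\Lambda$ where (b) holds.
\end{lemma}

\begin{proof}
Let $m^-_k$ be the density of $e^-_\#(\eta\llcorner\mathcal T_{1/k})$, so that $m_k^-\uparrow m^-$ a.e. It suffices to show that (b) fails at every Lebesgue point $z=(x,t)$ of some $m_k^-$ with $m_k^-(z)>0$.

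At such a point there is $\theta>0$ such that $A_r:=\{\gamma\in\mathcal T_{1/k}:e^-(\gamma)\in C_r(z)\}$ has measure at least $\theta r^d$ for all small $r$. By \eqref{alive}, \eqref{lip} and (P1), the curves in $A_r$ with $\delta(\gamma(t+r))<\kappa r$ have measure at most $C\kappa r^d$. We fix $\kappa>0$ with $C\kappa\le\theta/2$. By (P1), a.e. curve spends no time in the null set where $\delta$ is not differentiable. Therefore
\[
\frac{\theta\kappa}2r^{d+1}\le\int_{A_r}\delta(\gamma(t+r))\,d\eta\le\int_{A_r}\int_{\tau^-}^{t+r}(u\cdot\nabla\delta)_+(\gamma(s),s)\,ds\,d\eta\le C\int_{C_{K_0r}(z)\cap Q}(u\cdot\nabla\delta)_+
\]
for all small $r$.
\end{proof}

\begin{lemma}\label{L:ab}
Condition (b) holds at a.e. subcritical point $z$ with $\tr_n(u)(z)\ge0$.
\end{lemma}

\begin{proof}
Countably many sets $V$ as in Definition \ref{D:sub} cover the subcritical points, so we fix one of them. Let $\nu:=|\nabla u|\llcorner(V\cap Q)$.

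\step{1}{Choice of the scales} We have $\liminf_{r\to0}\nu(\{\delta>r\})/|\log r|=0$. Hence for each $k\ge2$ there is $r_k<1/k$ with $\nu(\{r_k/k<\delta\le r_k\})\le2^{-k}$. Otherwise, summing over consecutive layers would make the lower limit positive. By Fubini's theorem and \eqref{lip},
\[
\int_\Lambda r_k^{-d}\,\nu\big(C_{r_k}(z)\cap\{\delta>r_k/k\}\big)\,d\H^d(z)\le C2^{-k}.
\]
So the integrand tends to $0$ for a.e. $z$. Fix such a point $z=(x,t)\in V$. We may assume that $z$ is a Lebesgue point of $\tr_n(u)$, that $\partial\Omega$ is differentiable at $x$ with outer normal $n$, and that the blow-ups of $\H^{d-1}\llcorner\partial\Omega$ at $x$ converge to $\H^{d-1}\llcorner n^\perp$.

\step{2}{Blow-up} Extend $u$ by zero, and set $v_k(y,s):=u(x+r_ky,t+r_ks)$ and $B^-:=B_1\cap\{y\cdot n<0\}$. Let $a_k(s)$ be the mean of $v_k(\cdot,s)$ on a fixed ball compactly contained in $B^-$. For each $\kappa>0$, Step 1 shows that the spatial variation of $v_k$ on $(B_1\cap\{y\cdot n<-\kappa\})\times(-1,1)$ tends to $0$. By Poincar\'e's inequality and the boundedness of $u$,
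\begin{equation}\label{flat}
\int_{-1}^1\int_{B_1}|v_k(y,s)-a_k(s)\one_{B^-}(y)|\,dy\,ds\to0.
\end{equation}
Take $\phi\in C_c^\infty(B_1)$ with $\int_{n^\perp}\phi=1$, so that $\int_{B^-}\nabla\phi=n$, and take $\alpha\in C^\infty_c((-1,1))$ with $|\alpha|\le1$. We test the definition of $\tr_n(u)$ with the rescaling of $\phi(y)\alpha(s)$ and divide by $r_k^d$. The term containing $\partial_t\varphi$ vanishes. The term containing $\dv u$ is at most $C\int_{t-r_k}^{t+r_k}\|\dv u_s\|_\infty\,ds\to0$. By \eqref{flat} we obtain
\[
\int_{-1}^1\alpha(s)\big(a_k(s)\cdot n-\tr_n(u)(z)\big)\,ds\to0\qquad\text{uniformly in }\alpha.
\]
This means that $a_k\cdot n\to\tr_n(u)(z)$ in $L^1(-1,1)$.

Finally, $\nabla\delta(x+r_ky)\to-n$ for a.e. $y\in B^-$, because the rescaled nearest points converge to the orthogonal projection of $y$ on $n^\perp$. Hence the quantity in (b) converges along $r_k$ to $2|B^-|\,(-\tr_n(u)(z))_+$.
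\end{proof}

\subsection{Absence of splitting}
The next estimate also covers pairs of points whose distance is much larger than their distance from the boundary. For this reason we will not need trajectories to enter transversally.

\begin{lemma}\label{L:haj}
Let $u$ be subcritical at $z_0$. There is $r_0>0$ with the following property. For every $\kappa>0$ there are $\sigma>0$ and Borel functions $G_\e:C_{r_0}(z_0)\cap Q\to[0,\infty]$ such that $\liminf_{\e\to0}\|G_\e\|_{L^1}/|\log\e|\le\kappa$ and
\begin{equation}\label{haj}
|u_t(x)-u_t(y)|\le(\e+|x-y|)\big(G_\e(x,t)+G_\e(y,t)\big)
\end{equation}
whenever $(x,t),(y,t)\in C_{r_0}(z_0)\cap Q$ and $\delta(x),\delta(y),|x-y|<\sigma$.
\end{lemma}

\begin{proof}
The statement concerns $u$ only as a function. Both it and Definition \ref{D:sub} are invariant, up to constants, under the bi-Lipschitz volume-preserving map which flattens $\partial\Omega$ (see \cite[Theorem 3.16]{AFP}). So we may assume that $\delta(x)=x_d$ in $V$. We take $C_{r_0}(z_0)\Subset V$ and $\sigma$ small. We replace $\mu$ by $\mu_t\otimes dt$, where $\mu_t:=(|\nabla u_t|-F_t\,dx)_+$, and we extend $\mu$ and $F$ by zero outside $V\cap Q$. We set $G_\e=\infty$ on the null set where $u(x,t)$ is not the Lebesgue value of $u_t$ at $x$.

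Fix $K\ge2$. Assume $x_d\le y_d$ and let $\ell:=|x-y|$. If $x_d\le\e$ or $\ell\ge Kx_d$, then
\[
|u_t(x)-u_t(y)|\le(\e+\ell)\,G^1(x),\qquad G^1(x):=2\|u\|_\infty\Big(\frac{\one_{\{x_d\le\e\}}}\e+\frac{\one_{\{x_d>\e\}}}{Kx_d}\Big).
\]
The norm of $G^1$ in $L^1(C_{r_0}(z_0)\cap Q)$ is at most $C+CK^{-1}|\log\e|$.

In the remaining case we apply \eqref{pot} at $\xi=x$ and at $\xi=y$, in the convex set $R:=B_{2\ell}(x)\cap\{w_d>x_d/2\}$. Every $w\in R$ satisfies
\[
|\xi-w|\le4\ell,\qquad w_d<3\sigma,\qquad\frac1{4K}\le\frac{w_d}{\xi_d}\le4K.
\]
The contribution of $\mu_t$ to \eqref{pot} is therefore at most $C(\e+\ell)G^2(\xi,t)$, where
\[
G^2(\xi,t):=\int_{B_1(\xi)\cap\{w_d<3\sigma\}}\frac{d\mu_t(w)}{(\e+|\xi-w|)\,|\xi-w|^{d-1}},\qquad\|G^2\|_{L^1}\le C|\log\e|\,\mu(\{\delta<3\sigma\}).
\]
To treat $F$, let $F^j:=F\one_{\{2^{-j}/(8K)\le w_d\le4K2^{-j}\}}$. Define $G^3:=\mathcal MF^j_t$ on the layer $\{2^{-j-1}<\xi_d\le2^{-j}\}$ if $\e<2^{-j}\le1$, and $G^3:=0$ elsewhere. By \eqref{max}, the contribution of $F$ is at most $C\ell\,G^3(\xi,t)$. We apply the second inequality in \eqref{max} on each layer, with $\lambda=2^j/K$. On the support of $F^j$ we have $F/\lambda\le8K^2\delta F$, and these supports overlap at most $C_K$ times. Hence
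\[
\|G^3\|_{L^1(C_{r_0}(z_0)\cap Q)}\le\frac CK|\log\e|+C_K\int_{\{\delta\ge\e/(8K)\}}F\log(e+\delta F)\,dx\,dt.
\]

Thus $G_\e:=C(G^1+G^2+G^3)$ satisfies \eqref{haj}. By \eqref{sub},
\[
\liminf_{\e\to0}\frac{\|G_\e\|_{L^1}}{|\log\e|}\le\frac CK+C\mu(\{\delta<3\sigma\}),
\]
with $C$ independent of $K$ and $\sigma$. Since $\mu$ is finite and concentrated on $\{\delta>0\}$, it remains to take $K$ large and $\sigma$ small.
\end{proof}

\begin{lemma}\label{L:split}
In the setting of Lemma \ref{L:haj}, the map $e^-$ is essentially injective on $\{e^-\in C_{r_0/2}(z_0)\cap\Lambda\}$.
\end{lemma}

\begin{proof}
Let $\eta'$ be the restriction of $\eta$ to this set, and let $\eta'=\int\eta_z\,d(e^-_\#\eta')(z)$ be its disintegration. Both marginals of $\pi:=\int\eta_z\otimes\eta_z\,d(e^-_\#\eta')(z)$ are equal to $\eta'$. We must show that $\pi(\{\gamma\ne\gamma'\})=0$.

Fix $\kappa>0$ and let $\sigma,G_\e$ be given by Lemma \ref{L:haj}. For $\pi$-a.e. pair, the two curves have the same starting point. There is $\sigma'>0$, independent of the pair, such that \eqref{haj} applies to them on
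\[
I:=I_\gamma\cap I_{\gamma'}\cap(\tau^-,\tau^-+\sigma').
\]
Let $D:=\sup_I|\gamma-\gamma'|$. Differentiating $\log(1+|\gamma-\gamma'|/\e)$ and using (P1), we get
\[
\int\log\Big(1+\frac D\e\Big)\,d\pi\le\int\!\!\int_I G_\e(\gamma(t),t)+G_\e(\gamma'(t),t)\,dt\,d\pi\le C\|G_\e\|_{L^1},
\]
where $C$ depends only on $\dv u$. Dividing by $|\log\e|$ and using Fatou's lemma gives $\pi(\{D>0\})\le C\kappa$. On the other hand, $I$ contains a rational time, so (P1) implies that $D>0$ for $\pi$-a.e. pair with $\gamma\ne\gamma'$. Hence $\pi(\{\gamma\ne\gamma'\})\le C\kappa$, and $\kappa$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:b}, condition (b) fails at a.e. point of $\{m^->0\}$. So almost every such point is subcritical, and it belongs to $\Gamma^-$ by Lemma \ref{L:ab}. This is (U1). Countably many cylinders as in Lemma \ref{L:split} cover the subcritical points, and $e^-$ is essentially injective on $\{\tau^-=0\}$ by (P1). This gives (U2), and Theorem \ref{T:iff} applies.
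\end{proof}

\begin{proof}[Proof of Corollary \ref{C:p}]
For every $\kappa>0$ we have $s\log(e+s)\le\kappa+C_\kappa s^p$ for all $s\ge0$. Take $s=\delta|\nabla u|$ and divide by $\delta$. Since $\int_{Q\cap\{\delta>r\}}\delta^{-1}\le C|\log r|$, every point of $\Lambda$ is subcritical, with $\mu=0$ and $F=|\nabla u|$.
\end{proof}

\subsection{Comparison with \cite{CDIN}}\label{S:compare}
Assume (i) and (ii). Every point of $\Lambda\setminus\Sigma$ is subcritical, with $F=0$. On $\Lambda$, consider the uniformly bounded functions $k_r(x,t):=r^{-d}\int_{B_r(x)\cap\Omega}(u_t\cdot\nabla\delta)_+$, extended by zero in time. Fubini's theorem, (ii) and dominated convergence give $\int_\Sigma k_r\,d\H^d\to0$. The quantity in (b) equals $r^{-1}\int_{t-r}^{t+r}k_r(x,s)\,ds$, and its integral over $\Sigma$ is at most
\[
2\int_\Sigma k_r\,d\H^d+C\sup_{|s|<r}\H^d\big((\Sigma+(0,s))\setminus\Sigma\big)\to0.
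\]
By Fatou's lemma, (b) holds a.e. on $\Sigma$. Lemma \ref{L:b} and \eqref{trace} then give $\tr_n(u)\ge0$ a.e. on $\Sigma$. Hence $\Gamma^-=\Lambda\setminus\Sigma$ up to a null set, and the two notions of solution coincide.

\section{Counterexamples to uniqueness}\label{S:ex}

\subsection{Lifting of planar flows}\label{S:lift}
As in \cite{CDS14}, we turn time into a space variable. Let $b(y,s)$, with $y\in\R^2$ and $s\in(0,1]$, be smooth, bounded and divergence-free in $y$. Suppose that $\partial_s\theta+b\cdot\nabla_y\theta=0$ has a bounded solution such that
\begin{equation}\label{theta}
\theta(\cdot,s)\ne0\ \text{ for all }s,\qquad\bigcup_s\operatorname{spt}\theta(\cdot,s)\Subset(0,1)^2,\qquad\theta(\cdot,s)\overset*\rightharpoonup0\ \text{ as }s\to0.
\end{equation}
Set $u(y,s):=(b(y,s),1)$ on $\Omega=(0,1)^3$. For $\alpha\in C^\infty_c((0,1))$, the function $\rho(y,s,t):=\theta(y,s)\alpha(t-s)$ solves $\partial_t\rho+\dv(\rho u)=0$. Integrating by parts on $\{s>\e\}$ and letting $\e\to0$, we see that $\rho_0=0$ and that $\tr_n(\rho u)=0$ on all of $\Lambda$. So uniqueness fails.

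\begin{proof}[Proof of Theorem \ref{T:ex}(1)]
We use the construction of \cite{ACM19}, in the form stated in \cite[Theorem 4.1]{BDL23}. It provides smooth divergence-free fields $v_n$ and smooth functions $\theta_n$ transported by them on $(0,1)^2\times[0,1]$, for $n\ge0$. They are supported in a fixed compact subset of $(0,1)^2$ and satisfy $\theta_n(\cdot,1)=\theta_{n+1}(\cdot,0)$ and
\[
|v_n|+|\partial_tv_n|\le C5^{-n},\quad|\nabla v_n|+|\theta_n|\le C,\quad\|\theta_n(\cdot,t)\|_{L^2}=1,\quad\|\theta_n(\cdot,t)\|_{\dot H^{-1}}\le C5^{-n}.
\]
Let $\xi:[1/2,1]\to[0,1]$ be smooth, equal to $1$ near $1/2$ and to $0$ near $1$. For $s\in[2^{-n-1},2^{-n}]$ set
\[
\theta(y,s):=\theta_n(y,\xi(2^ns)),\qquad b(y,s):=2^n\xi'(2^ns)\,v_n(y,\xi(2^ns)).
\]
Then \eqref{theta} holds, $|b|\le C(2/5)^n$, and $|\nabla_{y,s}b|\le C2^n\le C/s$.
\end{proof}

\subsection{Mixing at sublogarithmic cost}
In this subsection $(x,y)$ are coordinates in the plane, $\T:=\R/\mathbb Z$, and the constants are absolute. Let $\chi$ be the $1$-periodic function equal to $1$ on $[0,1/2)$ and to $-1$ on $[1/2,1)$.

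\begin{proposition}\label{P:mix}
There is $C_0\ge1$ with the following property. For every large integer $m$, setting $M:=2^m$, there are an integer $N\in[M^5,2M^5]$ and finitely many smooth divergence-free fields $b_j$ on $\T^2$ such that
\[
\sum_j\|\nabla b_j\|_{L^1}\le CM^4m,\qquad\sum_j(1+\|b_j\|_{L^\infty})\le2^{C_0N}.
\]
The composition of their time-one flows carries $\chi(x)$ to a function within $L^1$ distance $C/M$ of $\chi(2^Nx)$.
\end{proposition}

We first work on the cylinder $\T\times\R$. A \emph{move} is a finite sequence of bounded divergence-free fields $b_j$, each run for unit time, with $b_j=0$ for $y<0$ and $b_j=\sigma_je_1$ for $y>1$, where $\sigma_j\in\R$. We attach three numbers to it:
\[
\text{cost}:=\sum_j|\nabla b_j|(\T\times\R),\qquad\text{slip}:=\sum_j\sigma_j,\qquad\text{size}:=\sum_j(1+\|b_j\|_\infty).
\]
A move preserves the strip $\T\times(0,1)$. It \emph{carries $\theta$ to $\theta'$ with error $\e$} if it transports $\theta$ to a function within distance $\e$ of $\theta'$ in $L^1$ of the strip. Flows preserve the measure, so errors add up under composition. We use two elementary moves, both with zero slip and zero error.

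\emph{Exchange.} The field $\nabla^\perp\max(|x|,|y|)^2$, restricted to a square centred at the origin, performs a quarter turn in unit time (compare \cite{De03}). Its cost is comparable to the area of the square. By a linear change of variables we can likewise give a half turn to a rectangle made of two squares. Following this with a half turn of each square exchanges the two squares by translations. Now consider two squares of a grid of side $s$, at distance at most $D$. Going forth and back along a chain of neighbours, we exchange them at cost $CsD$, and every other point returns to its place.

\emph{Doubling.} Exchanging the two middle quarters of each period carries $\chi(x/w)$ to $\chi(2x/w)$. This can be done on any union of periods $[iw,(i+1)w)\times[y_0,y_0+w/4)$. The cost is at most $C$ times the area, and the net effect consists of horizontal translations by $\pm w/4$.

Fix $M=2^m$ large, and set
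\[
p_0:=M^5,\quad p_1:=2^Mp_0,\quad h:=\frac1{M^6p_1},\quad a:=\frac h{M^2},\quad r:=\frac a{4M},\quad S:=\frac{Mh}r=4M^4.
\]
Then $r=2^{-L}$, with $L=M+14m+2\le2M$. The sets $\T\times[ir,(i+1)r)$ are called \emph{rows}, and the sets $\T\times[jh,jh+a)$ are called \emph{layers}. Each layer consists of $4M$ rows.

\begin{lemma}\label{L:rec}
For every $n\ge0$ there is a move $\mathsf B_n$ which carries $\chi(x)$ to $\chi(x/r^n)$, with
\[
\text{slip}=S,\qquad\text{cost}\le S+Cnm,\qquad\text{error}\le CnM^{-5},\qquad\text{size}\le r^{-C(n+1)}.
\]
\end{lemma}

The idea is to pay for the slip $S$ only once. The move $\mathsf B_n$ runs a small copy of $\mathsf B_{n-1}$ in every row. A few rows are prepared in advance and run first, and their slips provide the horizontal shears which mix the rest of the strip.

\begin{proof}
Let $\mathsf B_0$ consist of the single field $Se_1\one_{\{y>1\}}$. Suppose that $\mathsf B_{n-1}$ has been constructed. To \emph{run} the row $\T\times[y_0,y_0+r)$ means to apply the fields $r\,b_j(x/r,(y-y_0)/r)$, where the $b_j$ are the fields of $\mathsf B_{n-1}$. This carries $\chi(x/r)$ to $\chi(x/r^n)$ in the row, and translates everything above the row horizontally by $Sr=Mh$. The cost, slip and error are $r$ times those of $\mathsf B_{n-1}$. The translation is a multiple of $r$, so it does not affect rows whose pattern is $r$-periodic.

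We will run each of the $1/r$ rows exactly once. These runs together have the cost, slip and error of $\mathsf B_{n-1}$. It remains to check that all the other operations have zero slip and add cost $Cm$ and error $CM^{-5}$.

\step{1}{First refinement} We perform $5m$ doublings and reach $\chi(p_0x)$, at cost $Cm$.

\step{2}{Preparation of the layers} We install the pattern $\chi(x/r)$ in the layers, leaving $\chi(p_0x)$ elsewhere, at cost $C$. The \emph{corner} of a dyadic square of side $s$ is its lower left subsquare of side $s/M$.

The pattern is constant on dyadic squares of side $s_0:=1/(2p_0)$. Group these into horizontally adjacent pairs with values $+1,-1$. In each pair, exchange the right half of the first corner with the left half of the second. All corners now carry $\chi(Mx/s_0)$, and the cost is $C/M$. At most $L$ doublings inside the corners produce $\chi(x/r)$ there, at cost $CL/M^2$.

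Suppose that the dyadic squares of side $s\in[2h,s_0]$ carry $\chi(x/r)$ in their corners and the original constant elsewhere. In each square, exchange three quarters of the corner with the corners of the other three children. This gives the same configuration at side $s/2$, because all translations are multiples of $r$. The cost is $Cs^2/M$ per square, hence $C/M$ in total. After at most $L$ generations we reach side $h$, at cost $CL/M\le C$.

In a square of side $h$, the corner and the portion of the layer both consist of $M^2$ squares of side $a$. At most $M^2$ exchanges, each of cost $Cah$, move the content of the corner into the layer. This costs $Ch^2$ per square, hence $C$ in total.

\step{3}{Shears} Say that the state is $(p,q)$, with $p$ a non-zero integer, if the pattern is $\chi(px+qy)$ outside the layers, while every row in a layer carries $\chi(x/r)$ or, once it has been run, $\chi(x/r^n)$. The same rows will have been run in all layers. We use two operations.

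(H) Choose an index $i\le4M$ not used before, and run the $i$-th row of every layer. A point outside the layers, with $jh\le y<(j+1)h$, is translated by $(j+1)Mh$. This differs from $My$ by at most $Mh$. Hence the state $(p,q)$ becomes $(p,q-Mp)$, with additional error $CMh|p|$ and no additional cost.

(V) Suppose that the state is $(p,-2Mp)$ with $p_0\le|p|\le p_1$, and let $w:=1/|p|$. Let $\phi$ be the odd $w$-periodic function which, on $(-w/2,w/2)$, equals $-3h$ times the integer nearest to $x/(2Mh)$. Then
\[
|\phi|\le\frac{Cw}M,\qquad|\phi'|(\T)\le\frac CM,\qquad2Mp\,\phi(x)=-3px+O(Mh|p|)\pmod1.
\]
Since $\phi$ takes values in $h\mathbb Z$, the shear $(x,y)\mapsto(x,y+\phi(x))$ preserves the layers and their patterns. Outside the layers it produces $\chi(px+2Mp\,\phi(x)-2Mpy)$. This is the state $(-2p,-2Mp)$, with error $CMh|p|$.

We localize this shear in the strip. Let $\Phi$ be a periodic primitive of $\phi$ with $|\Phi|\le Cw^2/M$. Let $\zeta\in C_c^\infty((0,1))$ be equal to $1$ on $[w,1-w]$, with $|\zeta^{(k)}|\le Cw^{-k}$ for $k\le2$. The field $(-\zeta'(y)\Phi(x),\zeta(y)\phi(x))$ is divergence-free and has cost $C/M$. Its time-one flow equals the shear on $\{2w<y<1-2w\}$, so using it adds an error $C/|p|$.

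The sequence (H), (H), (V), (H) acts as
\[
(p,0)\to(p,-Mp)\to(p,-2Mp)\to(-2p,-2Mp)\to(-2p,0).
\]
We repeat it $M$ times, which uses $3M$ rows of each layer. Since $M$ is even, the state $(p_0,0)$ becomes $(p_1,0)$. The additional cost is $M\cdot C/M=C$. The additional errors form two geometric sums, bounded by $C(Mhp_1+1/p_0)\le CM^{-5}$.

\step{4}{Conclusion} We perform $9m+2$ doublings to pass from $\chi(p_1x)$ to $\chi(x/r)$ outside the layers, at cost $Cm$. All but the last are applied to the whole strip. They translate by multiples of $r$, so they do not affect the layers. The last one is applied only outside the layers. Finally we run all the rows which have not been run yet, and we obtain $\chi(x/r^n)$.

Apart from the runs, we have used at most $r^{-C}$ fields, each bounded by $C$. Thus the size of $\mathsf B_n$ is at most $r^{-C}$ plus $r^{-1}$ times the size of $\mathsf B_{n-1}$. This gives the last bound.
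\end{proof}

\begin{proof}[Proof of Proposition \ref{P:mix}]
Take $n=M^4$ and $N=nL$. Restrict the fields of $\mathsf B_n$ to the strip and extend them periodically in $y$. They remain divergence-free, since their normal traces on $\{y=0\}$ and $\{y=1\}$ vanish. The variation of $b_j$ increases by at most $|\sigma_j|\le|\nabla b_j|(\T\times\R)$, so the cost at most doubles. Mollification increases neither the cost nor the size. By Theorem \ref{T:A}(4), it changes the final pattern by an arbitrarily small amount in $L^1$.
\end{proof}

\subsection{A counterexample with sublogarithmic variation}

\begin{proof}[Proof of Theorem \ref{T:ex}(2)]
We return to the variables $(y,s)\in\R^2\times(0,1]$ of Section \ref{S:lift}.

\step{1}{The vector field} Let $A_0$ be a large integer. Given $A_k$, let $M_k$ be the largest power of $2$ with $16C_0M_k^5\le A_k$. Let $N_k$ and $b_1,\dots,b_{j_k}$ be given by Proposition \ref{P:mix} for $M=M_k$, and set
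\[
A_{k+1}:=A_k+N_k,\qquad\lambda_k:=2^{-A_k},\qquad s_k:=2^{-A_k/2}.
\]
Then $A_k/C\le N_k\le A_k/(8C_0)$. Hence $A_k$ grows geometrically, and $\sum_j(1+\|b_j\|_\infty)\le2^{A_k/8}$.

Divide $[s_{k+1},s_k]$ into $j_k$ equal intervals, numbered from the top. On the $j$-th interval set
\[
b(y,s):=-\omega_j(s)\,\lambda_kb_j(y/\lambda_k),
\]
where $\omega_j\ge0$ is a rescaling of a fixed smooth bump, compactly supported in that interval and with integral $1$. Set $b:=0$ for $s>s_0$. Since $s_k-s_{k+1}\ge s_k/2$, on the slab $(0,1)^2\times[s_{k+1},s_k]$ we have
\[
\|b\|_{L^\infty}+\|\partial_sb\|_{L^1}\le C\frac{\lambda_k}{s_k}2^{A_k/4}=C2^{-A_k/4},\qquad\|\nabla_yb\|_{L^1}\le CA_k^{4/5}\log A_k.
\]
Thus $u=(b,1)$ is smooth in $\Omega$ and continuous on $\overline\Omega$. For $s_{k+1}\le r\le s_k$ we have $A_k\le C|\log r|$. Summing over the slabs above height $r$, and recalling that $\delta\le s$, we obtain the bound in (2).

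\step{2}{The solution} Let $\theta^k$ be the periodic solution of $\partial_s\theta+b\cdot\nabla_y\theta=0$ with $\theta^k(y,s_k)=\chi(2^{A_k}y_1)$. By Proposition \ref{P:mix} and incompressibility,
\[
\|\theta^k(\cdot,s)-\theta^{k+1}(\cdot,s)\|_{L^1(\T^2)}\le C/M_k\qquad\text{for every }s,
\]
and the right-hand side is summable. So $\theta^k$ converges to a solution $\bar\theta$ with $|\bar\theta|=1$ a.e. and $\bar\theta(\cdot,s_k)\overset*\rightharpoonup0$. Since $b$ is bounded, $\bar\theta$ is weakly continuous up to $s=0$. Hence $\bar\theta(\cdot,s)\overset*\rightharpoonup0$ as $s\to0$.

It remains to localize $\bar\theta$. Let $Y(y,s)$ be the limit at height $0$ of the integral curve of $b$ through $(y,s)$. The function $Y$ is constant along integral curves. Moreover $|Y(y,s)-y|\le s\|b\|_\infty\le s/8$ if $A_0$ is large. Take $\zeta\in C_c((1/4,3/4)^2)$ equal to $1$ on $B_{1/6}((1/2,1/2))$. Then $\theta:=\bar\theta\,\zeta(Y)$ is again a solution. Since $\zeta(Y(\cdot,s))\to\zeta$ uniformly as $s\to0$, it satisfies \eqref{theta}. By Section \ref{S:lift}, uniqueness fails.
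\end{proof}

\end{document}
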